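# The Exact BPS Spectrum of N=2 Supersymmetric QCD with Arbitrary Quark Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stable BPS states of the $N=2$ $SU(2)$ theory with four flavors, for arbitrary coupling and complex bare masses, everywhere on the Coulomb branch outside a countable set of curves. Each vacuum is described by a plane diagram of one of three types, and the stability of any charge reduces to finitely many explicit inequalities among the periods. If the masses have a common phase, or if $u$ is large, five inequalities suffice for any hypermultiplet and one for any vector multiplet. For generic masses, only finitely many of the vector multiplets predicted by duality survive in a given vacuum. We also find vacua whose spectrum is not contained in that of the massless theory.

## 1. Introduction

The solution of the $SU(2)$ theories by Seiberg and Witten [1] fixes the mass of a BPS state of any given charge. It does not by itself say which charges are carried by stable states. For $N_f=4$ without bare masses, the answer proposed in [1] is a duality invariant list. Every primitive gauge charge $v$ has eight hypermultiplets, in a representation of ${\rm Spin}(8)$ that depends on $v$ modulo 2, and there is one vector multiplet of charge $2v$. Here we solve the problem with the four masses turned on.

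The spectra of the massless theories with $N_f\le3$ were found by Bilal and Ferrari [2], who went on to treat $N_f=2$ with equal masses [3]. It was argued in [3,4] that masses can only remove states from the massless list. There are also general methods, based on geodesics [5,6,7] and on quivers [8]. For $N_f=4$ these have been carried through in particular chambers, such as one with twelve hypermultiplets [6,8,9]. Indices for equal masses have also been computed recursively [10]. For the mass-deformed $N=4$ theory, the spectrum was found on special loci [11] and studied numerically near them [12]. We know of no explicit solution covering all masses and all chambers of the $N_f=4$ theory.

We will obtain the following results.

1. Every generic vacuum is of one of three types. In each type we list the possible charges and the inequalities that decide their stability.
2. The first type includes all vacua when the masses have a common phase, and all vacua at large $u$ for any masses. In these two cases a hypermultiplet of arbitrarily large charge has just five decay channels that matter. The criteria are (4.1) and (4.4).
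3. For generic masses each vacuum has finitely many vector multiplets, and the number of states grows linearly with the mass. In the massless theory it grows quadratically.
4. The inclusion in the massless list holds for the first type. As a statement about a single duality frame, it fails in general.

Our one physical input beyond the curve is the standard identification of BPS states with geodesics [5,6]. We use the core of a flat surface, introduced by Haiden, Katzarkov and Kontsevich [13] and developed by Tahar [14]. Slit surfaces have been used in related problems by Aulicino [15], and geodesics on a torus with one slit were counted in [16].

We label a vacuum by its periods. The relation of these labels to $(\tau,u)$ is transcendental, and we do not give a formula for the boundaries between the three types in the $u$ plane.

Section 2 treats two theories without masses as a warm-up. In section 3 we classify the vacua of the massive theory, and in sections 4 and 5 we find their spectra. Section 6 counts the states. Section 7 deals with the other theories solved in [1].

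*A Note On Conventions*

We absorb a factor of $\sqrt2$ in the bare masses, so that the quarks have $Z=a\pm m_k$ and the $W$ boson has $Z=2a$. Charges are denoted by their central charges. A multiplet and its conjugate are counted once. We write
$$x\wedge y={\rm Im}\,(\bar xy),\qquad \mu_{1,2}=\tfrac12(m_1\pm m_2),\qquad \mu_{3,4}=\tfrac12(m_3\pm m_4),\qquad \rho=\max_i|\mu_i| .$$
Permutations and sign changes of the $\mu_i$ act on the masses by the Weyl group and triality.

A nonsingular vacuum is *generic* if $Z\wedge Z'\neq0$ for every pair of charges such that $Z$ has nonzero gauge charge and $Z'/Z$ is not constant in $u$. For any fixed masses this excludes only countably many curves. A real constant ratio is possible only when the gauge charges are in that same ratio.

## 2. A warm-up: two theories without masses

### 2.1. BPS states and geodesics

The $N_f=4$ curve is the double cover of the sphere defined by $\sqrt\phi$, where [6,17]
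$$\phi=\left(R(z)+{u\over z(z-1)(z-q)}\right)dz^2 .\tag{2.1}$$
Here $q$ is a function of $\tau$, and $u$ has been shifted and rescaled. The term $R$ is quadratic in the masses and supplies double poles at $0,1,q,\infty$.

The coordinate $\zeta=\int\sqrt\phi$, defined up to sign and translation, makes the sphere a flat surface $S$. We normalize it so that the displacement along a geodesic is the central charge.

A zero of $\phi$ is a cone point of angle $3\pi$, so three rays leave it parallel to any given line. A neighborhood of the $i$th pole is a half-infinite cylinder of circumference $2\mu_i$. A geodesic that enters such a cylinder never returns.

The rule for the spectrum is as follows [5,6].

*A geodesic segment joining two different zeros, with no zero in its interior, is a hypermultiplet. A maximal band of closed geodesics, of finite width, is a vector multiplet.*

A segment joining different branch points lifts to a nontrivial cycle of the double cover. Its gauge charge is therefore nonzero.

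If $\mu_i=0$, a zero merges with the pole and leaves a cone point of angle $\pi$. The spectrum is then the limit of that for small $\mu_i$, and a segment ending at this point counts twice.

### 2.2. Massless $N_f=4$

A flat sphere whose only singularities are four cone points of angle $\pi$ is doubly covered by a flat torus. It is therefore a "pillow,"
$${\bf C}/G,\qquad G=\{\zeta\to\pm\zeta+2x:\ x\in\Lambda\},\qquad \Lambda={\bf Z}a+{\bf Z}a_D .\tag{2.2}$$
We set $A=a\wedge a_D>0$. The cone points are the four classes of $\Lambda/2\Lambda$.

For each primitive $v\in\Lambda$ there is one band, with $Z=2v$. There are also two segments with $Z=v$, each counting four times. This is the list of [1].

### 2.3. $N_f=0$

In the pure gauge theory $\phi$ has two zeros and two poles of order three [6]. Near such a pole the surface looks like ${\bf C}/\pm$ near infinity; we call this an *end*. We will need the shape of every flat sphere with two zeros and two ends.

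The core of a flat surface is the convex hull of its cone points. Its complement consists of one disc around each pole of order at least two, bounded by finitely many segments between cone points ([13]; [14], Proposition 4.4 and Lemma 4.5). By convexity the corners of such a disc have angles at least $\pi$.

For an end, Gauss-Bonnet says that the excesses over $\pi$ add up to $\pi$. The disc is therefore $({\bf C}-H)/\pm$, where $H$ is a centrally symmetric convex polygon, possibly a segment.

Let the two discs have $n$ and $n'$ corners. They use an angle $(n+n'+2)\pi$, out of the $6\pi$ available at the two zeros.

Suppose first that $n=1$. The boundary is then a loop with angle $2\pi$ on the side of the pole and $\pi$ on the other side, so it bounds a band. The angle at this zero is now used up. The far edge of the band is thus a loop through the second zero, and beyond it lies the second disc. The case $n'=1$ is the same.

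Otherwise $n=n'=2$ and all the angle is used. No corner exceeds $2\pi$, so each zero has two corners. If both belonged to the same disc, that disc would close up into a surface by itself. Hence each zero has one corner from each disc, and the two discs share both of their edges.

We thus have two diagrams. Each contains two planes $\Pi$ and $\Pi'$, taken modulo sign, with the same hole $H$.

*Weak coupling.* The hole is the segment $[-a,a]$. The band is the strip $0<a\wedge\zeta<a\wedge b$, modulo $2a$. Its lower edge is divided into *windows* $[-a,a]+2na$, each opening onto a copy of $\Pi$ centered at $2na$. Its upper edge is divided into windows centered at $b+2na$, which open onto $\Pi'$. The zeros are the endpoints of the windows.

*Strong coupling.* The hole is the parallelogram with vertices $\pm a,\pm b$, which are the zeros. Its edges have midpoints $\pm c_+,\pm c_-$, where $c_\pm=(a\pm b)/2$. A point $\zeta$ on the edge with midpoint $c$ in $\Pi$ is glued to the point $2c-\zeta$ of $\Pi'$.

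The borderline case $a\wedge b=0$ is not generic.

A geodesic that leaves the convex set $H$ never returns to it. The first diagram therefore has a vector multiplet $2a$ and hypermultiplets $b+2na$. The second has only the hypermultiplets $a\pm b$. This agrees with [2].

## 3. The vacua of the massive theory

### 3.1. The cylinders

Consider a generic vacuum for $N_f=4$. Extend each half-infinite cylinder as far as possible. Its boundary consists of segments parallel to $\mu_i$.

By genericity, none of these segments joins two different cone points. So they are all loops at one zero. A loop uses two of the three rays in its direction, so there is only one loop. Since it separates the sphere, the cylinder lies on just one side of it.

Thus *each cylinder is bounded by a single loop, and occupies an angle $\pi$ at a single zero.*

Two cylinders cannot share a loop, since the angle at the zero would then be $2\pi$. Two loops cannot cross, since one would enter the cylinder of the other. Two loops at the same zero cannot be parallel, since they would need four rays; they therefore leave free two angles $\theta$ and $\pi-\theta$, with $0<\theta<\pi$. This leaves no room for a third loop.

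### 3.2. Removing the cylinders

Suppose that a zero carries exactly one loop. Delete the cylinder and fold the loop about its midpoint. The zero becomes a regular point, and the midpoint becomes a cone point of angle $\pi$. They are joined by a *slit* with displacement $\mu_i$. Crossing the slit means falling into the deleted cylinder. If $\mu_i=0$, we regard the cone point as a slit of zero length.

Suppose instead that a zero carries two loops, $i$ and $j$. Delete both cylinders and separate the two free angles. What remains is bounded by two sides $2\mu_i$ and $2\mu_j$, meeting at angles $\theta$ and $\pi-\theta$.

This is also the boundary of $Q/\pm$, where $Q$ is the parallelogram with vertices $\pm\mu_i\pm\mu_j$. So we can attach $({\bf C}-Q)/\pm$ without creating a singularity. The zero and its two poles are thereby replaced by an end. The corners of $Q$ mark the old zero, and leaving $Q$ means falling into a cylinder.

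In both operations a branch point merely moves, either along the slit or out to the end. Gauge charges are unchanged, and periods shift by combinations of the $\mu_i$. Genericity therefore still excludes the borderline case of section 2.3.

### 3.3. The three types

There are as many loops as zeros. The number of zeros carrying two loops is thus zero, one or two; we call these types I, II and III. Perform the above operations wherever they apply.

*Type I.* The result has four cone points of angle $\pi$ and no other singularity, so it is a pillow. In the covering plane there is a slit
$$[x-\mu_x,\ x+\mu_x]\tag{3.1}$$
at every $x\in\Lambda$. With a suitable basis, $\mu_x=\mu_1,\mu_2,\mu_3,\mu_4$ for $x\equiv0,\,a,\,a_D,\,a+a_D$ modulo $2\Lambda$. The slits are disjoint, and their tips represent the zeros.

*Type III.* The result has two zeros and two ends, so it is one of the diagrams of section 2.3. Relabel the poles so that they are paired as $(12)(34)$. Then $\Pi$ is cut off at the parallelogram $Q$ with vertices $\pm m_1,\pm m_2$. Likewise $\Pi'$ is cut off at the parallelogram $Q'$ with vertices $\pm m_3,\pm m_4$. Both contain $H$ in their interiors.

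*Type II.* Let $(12)$ be the paired poles. The result has one zero, one end, and two cone points of angle $\pi$. Its double cover branched at the last two points is a sphere with two zeros and two ends, so section 2.3 applies again.

The deck transformation exchanges the ends and preserves $\phi$, so it identifies $\Pi$ with $\Pi'$ by $\zeta\to\pm\zeta$. At weak coupling it acts on the strip by $\zeta\to b-\zeta$ and fixes $b/2$ and $b/2+a$. At strong coupling it fixes $c_+$ and $c_-$.

Type II is therefore the diagram of type III with $Q'=Q$, divided by this involution, with slits of half-lengths $\mu_3,\mu_4$ centered at the two fixed points. The slits are disjoint, avoid the zeros, and stay within $Q$. They may pass through a window.

Conversely, any diagram obeying these conditions can be reassembled by undoing the two operations. The result is a sphere with a differential of the form (2.1). Every such diagram is thus a vacuum, for some $\tau$ and $u$.

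### 3.4. Which type occurs

Two loops at one zero are never parallel. Hence *if the masses are real multiples of one complex number, every generic vacuum is of type I.*

For any masses, *every generic vacuum with sufficiently large $u$ is of type I.* To see this, let $\delta$ be the least distance between two different zeros. As $u\to\infty$, one zero approaches each pole, while $\phi/u$ converges away from the poles to the massless differential. So $\delta$ grows like $|u|^{1/2}$.

In types II and III, on the other hand, we can start at a corner of $Q$ and head for a visible vertex of $H$. If a slit intervenes, we follow it to its tip. This gives $\delta\le5\rho$, which is impossible at large $u$.

Now let $\ell$ be the length of a shortest nonzero vector of $\Lambda$. Some piece of that vector joins slits of different classes without crossing another slit. So $\delta\le\ell+2\rho$, and $\ell\to\infty$ with $u$.

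The loops have bounded length, so they stay near the poles. Hence $2\Lambda$ is the lattice of periods of curves that avoid the poles, and $\Lambda$ is asymptotic to the lattice of the massless theory.

## 4. The spectrum for type I

For $v\notin2\Lambda$, write the eight numbers $\pm\mu_x\pm\mu_{x+v}$ as $\pm m_k^{(v)}$, with $k=1,\dots,4$. For $v\equiv a$ these are the bare masses. For the other two classes they are their images under triality.

### 4.1. Vector multiplets

A closed geodesic on the pillow is parallel to a primitive vector $v$ and has $Z=2v$. Call $v\wedge\zeta$ the *height* of $\zeta$. The lattice points lie in rows at heights $kA$.

The even rows contain two of the four classes, and the odd rows the other two. The slits of a row cover all heights within $\max|v\wedge\mu_x|$ of it, where the maximum is over its two classes.

A band exists precisely when the maxima for the even and odd rows add up to less than $A$. It is then unique modulo $G$. Using $2\max(|r|,|s|)=|r+s|+|r-s|$, we find that *the vector multiplet $2v$ is stable if and only if*
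$$\sum_{k=1}^4\big|v\wedge m_k^{(v)}\big|<2A .\tag{4.1}$$

### 4.2. Hypermultiplets

A hypermultiplet is a segment $\sigma$ that joins tips of slits of different classes and meets no other slit. Move the origin to the center of its first slit, relabeling the $\mu_x$ accordingly. Then $\sigma$ runs from $\alpha=\pm\mu_0$ to $v+\beta$, where $\beta=\pm\mu_v$, and
$$Z=v+\beta-\alpha .$$

The path $0\to\alpha\to v+\beta\to v$ projects to a simple arc between two cone points of the pillow. Every such arc is isotopic, with the cone points fixed, to a straight one ([18], section 2.2.5).

Lifting the isotopy to the plane gives two conclusions. First, $v$ is primitive. Second, extend the path to an infinite zigzag by reflecting it through the points of ${\bf Z}v$. Then *all lattice points of positive height lie to the left of the zigzag, and all those of negative height lie to its right.*

For given $v$, there are eight segments to consider modulo $G$, with $Z=v\pm m_k^{(v)}$. So *in type I the spectrum is a subset of the massless list.*

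The slit at $x\ne0,v$ crosses $\sigma$ precisely when
$$|Z\wedge(x-\alpha)|<|Z\wedge\mu_x|\quad{\rm and}\quad\big(\mu_x\wedge(x-\alpha)\big)\big(\mu_x\wedge(x-v-\beta)\big)<0 .\tag{4.2}$$
The hypermultiplet is stable if and only if no $x$ obeys (4.2). Only the finitely many $x$ within $2\rho$ of $[0,v]$ need be tested. This determines the spectrum in every vacuum of type I.

### 4.3. Five inequalities

The test simplifies in two cases. In each we introduce a real linear function $t$ with $t(v)=1$.

(a) The masses have a common phase. Rotate them to be real, and set $t(\zeta)={\rm Im}\,\zeta/{\rm Im}\,v$.

(b) $\ell\ge20\rho$, as happens at large $u$. Set $t(\zeta)={\rm Re}\,(\zeta/v)$.

There is a unique $w\in\Lambda$ with $v\wedge w=A$ and $0\le t(w)<1$. We call $w$ and $w'=v-w$ the *parents* of $v$, as in a Farey sequence. The smaller parent $w_0$ is $w$ if $t(w)\le\frac12$, and $w'$ otherwise. Define
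$$p=Z\wedge w,\qquad p'=w'\wedge Z,\qquad s=Z\wedge\alpha,\qquad s'=Z\wedge\beta,\qquad h_x=|Z\wedge\mu_x| .$$
Then $s=\pm h_0$ and $s'=\pm h_v$. The identity $Z\wedge Z=0$ gives
$$p-s=p'-s' .\tag{4.3}$$

*In cases (a) and (b), the hypermultiplet is stable if and only if*
$$p-s>h_w,\qquad p'+s>h_{w'},\qquad (Z\wedge w_0)(v\wedge w_0)>0 .\tag{4.4}$$

Counting the two signs in each $h$, these are five inequalities. The first four correspond to the four ways of splitting the state into two hypermultiplets of the massless list with gauge charges $w$ and $w'$. The last corresponds to emission of the vector multiplet $2w_0$.

Each inequality says that the wedge product of the two central charges has the sign of the Dirac pairing. This is Denef's condition for a two-body bound state [19]. The content of (4.4) is that these five channels all matter and that no other does.

*The Relevant Slits*

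Let $\epsilon=\max_i|t(\mu_i)|$, and call $x$ *central* if $2\epsilon<t(x)<1-2\epsilon$. We will use the following property.

(C) The points $w,w',2w_0$ are central, and so is every $x\ne0,v$ whose slit meets $\sigma$.

In case (a), $\epsilon=0$. By genericity no nonzero lattice vector is real, and (C) follows at once. (If all the masses vanish, there is nothing to prove.)

In case (b), let $d=A/|v|$ be the distance between rows, and suppose first that $d<8\rho$. Each point $x$ named in (C) differs from $0$ and $v$, has $0\le t(x)\le1$, and lies within $16\rho$ of the line ${\bf R}v$. Both $x$ and $v-x$ have length at least $20\rho$. So their components along $v$ are at least $12\rho$. Since $\epsilon\le\rho/|v|$, (C) holds.

If instead $d\ge8\rho$, no other lattice point is within $2\rho$ of $[0,v]$, and the state is stable. We check that (4.4) holds too. Since $|w|,|w'|\le|v|+d$ and $|Z|\le1.1|v|$,
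$$p,\,p'\ \ge\ A-2\rho(|v|+d)\ \ge\ 0.65A,\qquad |s|+h_x\ \le\ 2\rho|Z|\ \le\ 0.275A .$$
These bounds imply (4.4). From now on we may assume (C).

*Necessity*

Let $y(x)=Z\wedge(x-\alpha)$. It vanishes on $\sigma$ and is positive to its left.

Over the range $\epsilon<t<1-\epsilon$ the zigzag coincides with $\sigma$. The slit at a central point lies entirely in this range. If the state is stable, section 4.2 therefore gives $y(x)>h_x$ for central points of positive height, and $y(x)<-h_x$ for central points of negative height.

Taking $x=w$ and $x=w'$ gives the first two conditions in (4.4). If $w_0=w$, taking $x=2w$ gives $2p>h_0+s\ge0$. If $w_0=w'$, taking $x=2w'$ gives $2p'>h_0-s\ge0$. This is the last condition.

*Sufficiency*

Assume (4.4). Complex conjugation of the diagram exchanges the roles of $w$ and $w'$, so we may take $w_0=w$. Then $p>0$. Adding the first two conditions gives $p+p'>0$.

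The reflection $\zeta\to v-\zeta$ exchanges the two sides of $\sigma$, and by (4.3) it preserves (4.4). Points of height zero are not central. So it suffices to show that $y(x)>h_x$ for every central $x$ of positive height.

Write $x=kw-lv$, with $k\ge1$. From $0<t(x)<1$ and $t(w)\le\frac12$ we get $l\ge0$ and $j=k-2l\ge1$. Thus
$$x=jw+l(w-w'),\qquad y(x)=jp+l(p+p')-s .$$
This increases with $j$ and with $l$, while $h_x$ depends only on their parities. Only four points remain to be checked.

- For $(j,l)=(1,0)$, $x=w$ and $y=p-s>h_w$.
- For $(2,0)$, $x\equiv0$ and $y=2p-s$. This exceeds $-s$ because $p>0$, and exceeds $s$ because $p>s$. So $y>h_0$.
- For $(1,1)$, $x\equiv w'$ and $y=2(p-s)+(p'+s)>h_{w'}$.
- For $(2,1)$, $x\equiv v$. By (4.3), $y=2(p+p')-s'=2p+2(p-s)+s'$. The first form exceeds $-s'$ and the second exceeds $s'$. So $y>h_v$.

No slit meets $\sigma$, and (4.4) is established.

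### 4.4. Real masses

For real masses, choose the sign of $v$ so that ${\rm Im}\,v>0$. Then (4.4) becomes
$$\begin{aligned}A+\beta\,{\rm Im}\,w+\alpha\,{\rm Im}\,w'&>|\mu_w|\,{\rm Im}\,v,\\ A-\alpha\,{\rm Im}\,w-\beta\,{\rm Im}\,w'&>|\mu_{w'}|\,{\rm Im}\,v,\\ A\pm(\beta-\alpha)\,{\rm Im}\,w_0&>0 ,\end{aligned}\tag{4.5}$$
with the upper sign if $w_0=w$. By section 3.4, (4.1) and (4.5) give the complete spectrum in every generic vacuum, at any coupling. When the masses vanish, all the conditions reduce to $A>0$, and we recover the list of [1].

There are infinitely many primitive $v$ with ${\rm Im}\,v$ as small as we please. So for real masses every generic vacuum has infinitely many vector multiplets.

## 5. The spectrum for types III and II

In these diagrams a geodesic that leaves $H$ never returns. A segment therefore either stays in one plane or makes at most one passage between $\Pi$ and $\Pi'$. The only closed geodesics are those of the strip. The lists below enumerate the pairs of endpoints.

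We will use one elementary fact repeatedly. The line through $r$ in the direction $Z$ crosses the segment $[c-e,c+e]$ if and only if
$$|Z\wedge(r-c)|<|Z\wedge e| .\tag{5.1}$$

### 5.1. Type III

*Weak Coupling*

Choose the signs of the masses so that $a\wedge m_k>0$. The corners behind the lower window $[-a,a]$ are then at $-m_1,-m_2$. Those behind the upper windows are at $b+2na+m_3$ and $b+2na+m_4$.

A segment ending at a corner must pass through the window in front of it, unless it stays in one plane. By (5.1), the complete spectrum is as follows, with $n\in{\bf Z}$.

| multiplet | $Z$ | stable if and only if |
|---|---|---|
| vector | $2a$ | always |
| hyper | $m_k\pm a$ | always |
| hyper | $b+2na$ | always |
| hyper | $b+(2n+1)a+m_k$ | $\lvert Z\wedge m_k\rvert<\lvert Z\wedge a\rvert$ |
| hyper | $b+2na+m_i+m_j$, with $i\le2<j$ | $\lvert Z\wedge m_k\rvert<\lvert Z\wedge a\rvert$ for $k=i,j$ |

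*Strong Coupling*

There is no vector multiplet. Write a point of the plane as $\xi a+\eta b$, so that $H$ is the region $|\xi|+|\eta|\le1$. Let $(\xi_k,\eta_k)$ be the coordinates of $m_k$.

A corner sees a vertex of $H$ precisely when it lies beyond one of the two edges at that vertex. With $\varepsilon=\pm1$, the segments that stay in one plane therefore give
$$\begin{aligned}&a\pm b&&\text{always},\\ &m_k-\varepsilon a&&\text{if and only if }\ \varepsilon\xi_k+|\eta_k|>1,\\ &m_k-\varepsilon b&&\text{if and only if }\ \varepsilon\eta_k+|\xi_k|>1 .\end{aligned}\tag{5.2}$$

The remaining segments cross the edge with midpoint $c_\pm$. They run from a corner $r$ of $Q$ to the image $2c_\pm-r'$ of a corner $r'$ of $Q'$. Both $r$ and $r'$ must lie beyond that edge, that is, obey $\xi\pm\eta>1$. Each such pair gives a hypermultiplet
$$Z=r+r'-2c_\pm\qquad\text{if and only if}\qquad|Z\wedge(r-c_\pm)|<|Z\wedge c_\mp| .\tag{5.3}$$

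### 5.2. Type II

Now one zero is represented by the vertices of $H$, one by the corners of $Q$, and two by the tips of the slits. We call all of these *marked points*. In what follows, $r$ and $r'$ are marked points representing different zeros. Whether a segment meets a slit is decided by the two inequalities of (4.2), with the appropriate center and endpoints.

In both diagrams there is a hypermultiplet $Z=r-r'$ for each pair in $\Pi$, modulo overall sign, whose segment avoids $H$ and the slits. There are finitely many such pairs. The other states are the following.

*Strong Coupling*

Choose the signs of $\mu_3,\mu_4$ to point out of $H$. The slits in $\Pi$ are $\pm[c_+,c_++\mu_3]$ and $\pm[c_-,c_-+\mu_4]$.

Take an unordered pair $r,r'$ lying beyond the edge with midpoint $c_\pm$ and obeying the inequality in (5.3). Let $\zeta_0$ be the point where $[r,\,2c_\pm-r']$ crosses the edge. The hypermultiplet $Z=r+r'-2c_\pm$ is stable if and only if $[r,\zeta_0]$ and $[2c_\pm-\zeta_0,\,r']$ both avoid the slits.

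There is no vector multiplet, and the spectrum is finite.

*Weak Coupling*

The slits are centered at half the height of the strip. So the vector multiplet $2a$ is stable if and only if
$$2\max\big(|a\wedge\mu_3|,\,|a\wedge\mu_4|\big)<a\wedge b .\tag{5.4}$$

With $a\wedge m_k>0$, the marked points on the strip and behind its windows are
$$(2n+1)a,\qquad 2na-m_{1,2},\qquad \tfrac12b+2na+\mu_3,\qquad \tfrac12b+(2n+1)a+\mu_4 ,$$
together with their images under $\zeta\to b-\zeta$. A tip outside the strip lies behind the window through which its slit passes.

Consider a pair $r,r'$ whose segment passes through the strip, modulo $\zeta\to\zeta+2a$ and $\zeta\to b-\zeta$. It gives a hypermultiplet $Z=r-r'$ if and only if two conditions hold. First, each endpoint lying behind a window obeys (5.1), where $c$ is the center of that window and $e=a$. Second, the segment meets no slit. Outside the strip, a segment and a slit can meet only if they leave by the same window.

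### 5.3. A check

Take type III at strong coupling. Let $m_1,m_3$ be close to $\kappa(a+b)$, and $m_2,m_4$ close to $\kappa(a-b)$, with $\kappa>1$.

Each $m_k$ sees two vertices of $H$, so (5.2) gives $2+8$ states. For each of $c_+$ and $c_-$ there is one admissible pair of corners, and it obeys (5.3). The spectrum consists of twelve hypermultiplets, as in the known finite chamber [6,8,9].

### 5.4. States that are not in the massless list

In the same diagram, take $m_1$ close to $\kappa b$ and $m_2$ close to $\kappa a$. By (5.2), the six hypermultiplets
$$m_1\pm a,\qquad m_2\pm b,\qquad a\pm b\tag{5.5}$$
are all stable.

Flavor charges can be redefined by adding multiples of the gauge charges [1]. A choice of frame thus gives a linear map $f$ from charges to flavor weights, with $f(m_k)=e_k$ orthonormal. Every hypermultiplet of the massless theory has $0<|f|\le1$.

Suppose that the states (5.5) all had this property. Since
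$$|e_1+f(a)|^2+|e_1-f(a)|^2=2+2|f(a)|^2,$$
we would have $f(a)=0$. Likewise $f(b)=0$. But then $f(a+b)=0$, a contradiction.

So *there is an open set of vacua whose spectrum is not contained in the massless one in any frame.* The same example works for $N_f=2$, by section 7.2. It needs masses of different phases, so it does not affect the equal mass results of [3].

## 6. Counting the states

In this section we assume that the $\mu_i$ are nonzero and not all parallel, and that $\mu_i\ne\pm\mu_j$ for $i\neq j$.

Condition (4.1) implies $|v\wedge\mu_i|<A$ for every $i$, which confines $v$ to a bounded region. Types II and III have at most one vector multiplet. So *every generic vacuum has finitely many vector multiplets.*

At large $u$ they are easily counted. For each nonzero class $c\in\Lambda/2\Lambda$, let $K_c$ be the polygon $\sum_k|\zeta\wedge m_k^{(c)}|<2$. Condition (4.1) says that $v\in AK_c$. Primitive vectors of a given class have density $2/(\pi^2A)$, and $\pm v$ are counted once. Hence
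$$N_{\rm vector}\sim{A\over\pi^2}\sum_c{\rm Area}(K_c),\qquad A\sim|a|^2\,{\rm Im}\,\tau .\tag{6.1}$$
The duality orbit of the $W$ boson is thus cut off at masses of order $|a|^2/|m|$.

Each band has one zero on each of its edges. The segments that cross it form one tower of hypermultiplets, with $Z=Z_0+2nv$. We claim that *all but finitely many hypermultiplets belong to these towers.* (For accumulation of segments on general flat surfaces, see [14,15].)

If the claim failed, there would be a sequence of other stable segments, with lengths tending to infinity and directions tending to a limit. This is impossible in the strong coupling diagrams. In the weak coupling diagrams the limit is the direction of $a$, and we set $v=a$.

In type I, the limit must be the direction of a primitive lattice vector $v$. Otherwise the flow in that direction on ${\bf C}/2\Lambda$ would have dense orbits and would be transverse to some slit. By compactness, every sufficiently long segment in that direction, or in a nearby one, would cross the slit.

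Call the direction of $v$ horizontal. The *shadow* of a slit is the interval of heights that it covers. By genericity, two shadows either overlap in their interiors or are disjoint. The gaps between the shadows, within the strip if there is one, are the bands.

A piece of our segment of length $3|v|$ changes its height by an amount tending to zero. If it avoids the bands, and lies in the strip when there is one, it is eventually contained in a single shadow. It then meets a translate of that slit by a multiple of $2v$, which is not allowed. Pieces outside the strip are bounded by the sizes of $Q$ and $Q'$.

Therefore each portion of the segment outside the bands has bounded length, and its change in height tends to zero. It cannot cross a whole shadow. So the segment meets just one band, and its endpoints approach that band in height. The heights of the marked points are discrete, so the endpoints eventually lie on the two edges of the band. The segment then belongs to the tower, which proves the claim.

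Consequently, in every generic vacuum the number of multiplets with $|Z|\le M$ is
$$N(M)=M\sum_{\rm vectors}{2\over|Z_{\rm vector}|}+O(1) .\tag{6.2}$$

## 7. The other theories

### 7.1. The mass-deformed $N=4$ theory

Here $\phi$ is proportional to $(m^2\wp(z)+u)\,dz^2$ on a torus. Its quotient by $z\to-z$ is (2.1) with only one nonzero $\mu_i$, and so is of type I.

Passing back to the torus gives ${\bf C}/L$, where $L=2\Lambda$ has area $A_L=4A$. There is one slit, with displacement $m=2\mu$. This is the surface studied in [16], and we claim nothing new about its flat geometry. We record what section 4 says about its spectrum.

Take $m>0$. Let $x=2v$ be primitive in $L$, with ${\rm Im}\,x>0$, and let $y=2w$ and $y'=2w'$ be its parents. A segment joining the two tips is the double of a segment from a tip to a slit of zero length. Thus (4.1) and (4.5) give
$$\begin{aligned}&\text{the vector multiplet }x\text{ is stable}&&\iff\ m\,{\rm Im}\,x<A_L,\\ &\text{the hypermultiplet }x-m\text{ is stable}&&\iff\ m\,{\rm Im}\,y<A_L,\\ &\text{the hypermultiplet }x+m\text{ is stable}&&\iff\ m\,{\rm Im}\,y'<A_L .\end{aligned}\tag{7.1}$$
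These are all the states with nonzero gauge charge, in every generic vacuum. Each hypermultiplet is stable exactly when the vector multiplet of the corresponding parent is.

### 7.2. The asymptotically free theories

For $N_f=2$, one can take $\phi$ to have two double poles and one end [6]. The argument of section 3 applies unchanged.

If the two loops lie at different zeros, we get type II with $Q$ replaced by the whole plane. If they lie at the same zero, we get type III with $Q'$ replaced by the whole plane. The spectrum, for arbitrary $m_1$ and $m_2$, is that of section 5 with the missing corners omitted.

For $N_f=1$ and $N_f=3$ our answer is less direct. There is a pole of order four [6], near which the surface is a plane with a dislocation $2m$. Surround this pole by a large convex quadrilateral whose left and right sides are equal and parallel. The top and bottom sides then differ by $2m$.

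Discard the part containing the pole, glue the left side to the right side, and attach half-infinite cylinders at the top and bottom. This gives a vacuum of the theory with one more flavor. Its periods are the old ones plus multiples of the new mass, so it is generic for almost every choice of the bottom side if the original vacuum was generic.

By convexity, the finite geodesics of the original surface are exactly those of the new one that do not cross the seam. The spectra for $N_f=1$ and $N_f=3$ are thus obtained from those for $N_f=2$ and $N_f=4$ by omitting the states that cross it.
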